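\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dd}{{\rm d}}
\newcommand{\ks}{\not{\!k}}

\begin{document}

\title{The Error of the Fock--Space Reduction for\\ Bethe--Salpeter Mesons in the Heavy Mass Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the error made when the Bethe--Salpeter amplitude for a heavy meson transition is reduced to $Q\bar q$ states. In the heavy mass limit we obtain it exactly, at all recoils $y=v\cdot v'$ and for a general instantaneous potential $V$. The neglected term lowers the slope of the Isgur--Wise function by $\delta=\frac16\langle r^2V^2\rangle$, and at no recoil does it exceed $\delta(y-1)$. For instantaneous one--gluon exchange $\delta=\frac{8}{27}\alpha_s^2$, whatever the light quark mass. For confining potentials the error need not be small, contrary to an earlier argument. It is two thirds of the quark model slope in a solvable example, and for a linear plus Coulomb vector potential it diverges as the light mass goes to zero. The unreduced amplitude misses the Bjorken sum rule by exactly $\delta$ and can have an imaginary part of order $(y-1)^{3/2}$, which we calculate.
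\end{abstract}

\section{INTRODUCTION}

Heavy quark symmetry \cite{iw} expresses the semileptonic form factors of ground state heavy mesons through a single function of $y=v\cdot v'$,
\begin{equation}
\frac{\langle D(v')|\bar c\gamma_\mu b|B(v)\rangle}{\sqrt{M_DM_B}}=\xi(y)(v+v')_\mu ,\qquad \xi(y)=1-\rho^2(y-1)+\dots
\end{equation}
The slope $\rho^2$ depends on the dynamics of the light degrees of freedom. It is tied to the transitions into P--wave mesons by the Bjorken sum rule \cite{bjorken},
\begin{equation}\label{bj}
\rho^2=\frac14+\sum_n|\tau^{(n)}_{1/2}(1)|^2+2\sum_n|\tau^{(n)}_{3/2}(1)|^2 ,
\end{equation}
and it obeys Uraltsev's bound $\rho^2\ge\frac34$ \cite{uraltsev}. These constraints and their extensions to higher derivatives follow from the unitarity of Lorentz transformations of the light cloud \cite{lorentz}. Quark models with an on--shell spectator \cite{close,bt} satisfy them \cite{btbj,lorentz}. Such models, however, contain only $Q\bar q$ states.

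The Bethe--Salpeter (B--S) formalism with a covariant instantaneous kernel \cite{dai} also lets the light antiquark propagate with negative energy. Wambach \cite{wambach} showed that it agrees with the quark model at zero recoil. He argued that the difference stays small to first order in $y-1$ because the meson has a finite volume, and he calculated it for one toy vertex. In other applications the four--dimensional transition integral has been evaluated numerically \cite{muenz,zoeller} or brought to a three--dimensional form by contour integration \cite{chang}. We know of no general formula or bound for the difference.

In this paper we derive both. If $\phi$ is the normalized wave function and $V$ the potential, the two slopes are related by
\begin{equation}\label{main}
\rho^2_{\rm BS}=\rho^2_{\rm QM}-\delta ,\qquad \delta=\frac16\int\dd^3x\;r^2\,|V\phi|^2 ,
\end{equation}
and the same number $\delta$ bounds the difference of the form factors at every recoil. This proves the conclusion of \cite{wambach} for one--gluon exchange and extends it to all $y$. It also allows us to show that the conclusion is false for some of the usual confining potentials.

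Section 2 sets up the formalism and separates the quark model term. In section 3 we calculate the remainder for moving mesons and bound it. Section 4 gives its size for several potentials, and section 5 treats linear confinement. We conclude in section 6.

\section{THE BETHE--SALPETER FORMALISM}

We work in the framework of \cite{wambach}: an infinitely heavy quark of mass $M_1$, a free propagator for the light antiquark of mass $m\ge0$, and a kernel which is instantaneous in the rest frame of each meson. The heavy spin factorizes. After charge conjugation the light antiquark is described by a Dirac spinor, and we write
\begin{equation}
H_0=\vec\alpha\cdot\vec k+\beta m,\quad \omega=\sqrt{\vec k^2+m^2},\quad \Lambda_\pm=\frac{\omega\pm H_0}{2\omega},\quad E=M-M_1 .
\end{equation}
The kernel of \cite{dai,wambach} is then a potential $V=V_v(r)+\beta V_s(r)$. In the rest frame the B--S equation reads
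\begin{equation}
\chi(k)=\frac{S_F(k)\,\gamma^0\,\Gamma(\vec k)}{E-k_0+i\epsilon},\qquad S_F(k)=\frac{i(\ks+m)}{k^2-m^2+i0},
\end{equation}
where $\Gamma=V\phi$ is the vertex function and $\phi(\vec k)=\int\chi\,\dd k_0/2\pi$. Integration over $k_0$ gives
\begin{equation}\label{np}
(E-\omega)\phi=\Lambda_+\Gamma ,\qquad \phi=\Lambda_+\phi .
\end{equation}
Although $\phi$ has positive energy, $\Gamma$ in general contains both signs.

We denote the scalar product and norm of $L^2({\bf R}^3)$ by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and take $\|\phi\|=1$. For every state considered we assume
\begin{equation}\label{ass}
\|r\Gamma\|<\infty .
\end{equation}
The S--wave states, with the light spin $\zeta$ along the $z$--axis, have the form
\begin{equation}\label{swave}
\phi(\vec k)=w(\omega)\begin{pmatrix}c_+\,\zeta\\ c_-\,\vec\sigma\cdot\hat k\,\zeta\end{pmatrix},\qquad c_\pm=\sqrt{\frac{\omega\pm m}{2\omega}},\qquad w=\sqrt2\,\pi\,\frac{\varphi(k)}{k}.
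\end{equation}
Here $\varphi$ is a real function of $k=|\vec k|$ with $\int_0^\infty\varphi^2\dd k=1$. In position space the vertex is then $\Gamma=(\Gamma_1\zeta,\ i\Gamma_2\,\vec\sigma\cdot\hat r\,\zeta)$ with real radial functions $\Gamma_i$. Hence $|\Gamma|^2$ and $\Gamma^\dagger H_0\Gamma$ are real and spherically symmetric, and
\begin{equation}\label{noflux}
\Gamma^\dagger\alpha_z\Gamma=i\Gamma_1\Gamma_2\,\zeta^\dagger[\sigma_z,\vec\sigma\cdot\hat r]\zeta=0 .
\end{equation}

A boost along the $z$--axis acts on coordinates and spinors by
\begin{equation}
B_\tau(t,z)=(t\cosh\tau-z\sinh\tau,\ z\cosh\tau-t\sinh\tau),\qquad D_\tau=e^{-\tau\alpha_z/2}.
\end{equation}
If $\psi$ solves the free Dirac equation, so does $\psi_\tau(x)=D_\tau^{-1}\psi(B_\tau x)$. Their values at $t=0$ are related by $\psi_\tau=e^{iK\tau}\psi$, where
\begin{equation}
K=\tfrac12(zH_0+H_0z)=zH_0-\tfrac i2\alpha_z
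\end{equation}
is the self--adjoint boost generator \cite{thaller}.

Let the initial meson be at rest and let $v'=B_\eta v$, so that $y=\cosh\eta$ with $\eta\ge0$. Primes refer to the final meson. Apart from the heavy spin factor, the transition amplitude \cite{mandelstam} is\footnote{In eq.~(24) of \cite{wambach} both heavy propagators are written with $k\cdot v$. Away from zero recoil one of them has to contain $k\cdot v'$.}
\begin{equation}\label{tri}
{\cal M}=\int\frac{\dd^4k}{(2\pi)^4}\;\frac{\Gamma'^\dagger(\vec k')\,D_\eta^{-1}\,S_F(k)\,\gamma^0\,\Gamma(\vec k)}{(E'-k\cdot v'+i\epsilon)(E-k\cdot v+i\epsilon)},\qquad k'=B_\eta^{-1}k .
\end{equation}
For the elastic S--wave transition ${\cal M}=\xi_{\rm BS}\,\bar u(v')u(v)=\xi_{\rm BS}\cosh(\eta/2)$. We first take $\epsilon>0$ and smooth vertices of compact support in $\vec x$. The result will be continuous in the norm (\ref{ass}), which defines ${\cal M}$ for all other vertices. The limit $\epsilon\to0$ is taken last.

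In space--time eq.~(\ref{tri}) is $\int\dd^4x'\,\dd^4x\,\bar J'(x')S_F(x'-x)J(x)$ with
\begin{equation}\label{src}
\begin{split}
J(x)&=-i\,\Theta(-t)\,e^{-i(E+i\epsilon)t}\,\gamma^0\Gamma(\vec x),\\
\bar J'(x)&=-i\,\Theta(v'\cdot x)\,e^{i(E'+i\epsilon)v'\cdot x}\,\Gamma'^\dagger(\overrightarrow{B_\eta^{-1}x})\,D_\eta^{-1}.
\end{split}
\end{equation}
As in Feynman's tree theorem \cite{feynman}, we split $S_F=S_++S_A$ into its on--shell and advanced parts,
\begin{equation}
S_+(x)\gamma^0=\Lambda_+e^{-iH_0t},\qquad S_A(x)\gamma^0=-\Theta(-t)\,e^{-iH_0t}.
\end{equation}
Each part is covariant, and $S_A$ vanishes outside the backward light cone. In momentum space $S_+=2\pi\Theta(k_0)\delta(k^2-m^2)(\ks+m)$, so keeping only $S_+$ is precisely the reduction to $Q\bar q$ states.

Applied to $J$, the part $S_+$ gives the free solution with initial value
\[
\phi_\epsilon=(E+i\epsilon-\omega)^{-1}\Lambda_+\Gamma .
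\]
Pairing it with $\bar J'$ in the rest frame of $v'$ yields $\langle\phi'_{-\epsilon},e^{iK\eta}\phi_\epsilon\rangle$. This is continuous in the norm (\ref{ass}) by Hardy's inequality $\|\Gamma/k\|\le2\|r\Gamma\|$. By eq.~(\ref{np}) and dominated convergence, $\phi_{\pm\epsilon}\to\phi$ in norm, also when $E>m$. Therefore
\begin{equation}\label{split}
{\cal M}=\langle\phi',e^{iK\eta}\phi\rangle+Z ,
\end{equation}
where $Z$ is the contribution of $S_A$.

For the states (\ref{swave}) the first term is the quark model form factor. Indeed, on the mass shell and with $k_l=k\cdot v$, $k_l'=k\cdot v'$, eq.~(\ref{np}) says that
\[
\frac{(\ks+m)\gamma^0\Gamma}{E-k_l}=\sqrt{\frac{2k_l}{k_l+m}}\;w(k_l)\,(\ks+m)u(v),
\]
and similarly for the final state. Between $\bar u(v')$ and $u(v)$ the integral of $\ks$ may be replaced by that of $(k_l+k_l')/(1+y)$. Thus
\begin{equation}\label{qm}
\xi_{\rm QM}=\int\frac{\dd^3k}{(2\pi)^3\omega}\sqrt{\frac{k_lk_l'}{(k_l+m)(k_l'+m)}}\left[\frac{k_l+k_l'}{1+y}+m\right]w(k_l')\,w(k_l).
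\end{equation}
This is the function of \cite{close}, in the form given in eq.~(31) of \cite{bt}. It is real. We shall use two results of \cite{bt} on its slope: $\rho^2_{\rm QM}>\frac34$, and, from their eq.~(39),
\begin{equation}\label{slope0}
\rho^2_{\rm QM}=\frac23+\frac13\int_0^\infty k^2\left(\frac{\dd\varphi}{\dd k}\right)^2\dd k\qquad(m=0).
\end{equation}

\section{MOVING MESONS}

The origin of $Z$ can be seen in space--time. The last interaction before the decay takes place at a point $x$ with $v\cdot x<0$, and the first one after it at a point $x'$ with $v'\cdot x'>0$. The propagator $S_A$ requires $x'$ to lie in the past of $x$. Both points are then confined to the wedge
\begin{equation}
W=\{x:\ v\cdot x<0<v'\cdot x\}.
\end{equation}
At a distance $z$ from the heavy quark the wedge lasts for a time of about $\eta z$, and two ordered times in this interval give a factor $\eta^2z^2/2$. A similar picture was used in \cite{wambach} to place the effect far from the centre of the meson. But the wedge reaches the heavy quark, so that the whole meson contributes, with weight $z^2$. We now turn this into an exact formula.

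Let $\psi=S_A*J$, and absorb $i\epsilon$ into $E$ and $E'$ for the moment. Then $\psi$ vanishes for $t\ge0$ and solves
\begin{equation}
(i\partial_t-H_0)\psi=f,\qquad f(x)=\Theta(-t)e^{-iEt}\,\Gamma(\vec x).
\end{equation}
The boosted function $\psi_\tau$ solves the same equation with the source $D_\tau f(B_\tau x)$. It also satisfies $\partial_\tau\psi_\tau=(\frac12\alpha_z-z\partial_t-t\partial_z)\psi_\tau$. We set $t=0$ and eliminate $\partial_t$ by the Dirac equation. For $\tau>0$ the function $\Psi_\tau(\vec x)=\psi_\tau(0,\vec x)$ then obeys
\begin{equation}\label{evol}
\partial_\tau\Psi_\tau=iK\Psi_\tau+i\,g(\tau),\qquad\Psi_0=0,
\end{equation}
where, with $z_+=\max(z,0)$,
\begin{equation}\label{g}
g(\tau)=z_+\,e^{iEz\sinh\tau}\,e^{-\tau\alpha_z/2}\,\Gamma(\vec x_\perp,z\cosh\tau).
\end{equation}
The function $\Psi_\tau$ is Lipschitz, and it has compact support because $\psi$ propagates with finite speed. It therefore lies in the domain of $K$, and eq.~(\ref{evol}) integrates to
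\begin{equation}\label{duh}
\Psi_\tau=i\int_0^\tau\dd\tau_1\,e^{iK(\tau-\tau_1)}g(\tau_1).
\end{equation}

The integrand of $Z=\int\dd^4x\,\bar J'\psi$ is supported in $W$. We parametrize $W$ by $x=B_\tau(0,\vec x)$ with $z>0$ and $0<\tau<\eta$, so that $\dd^4x=z\,\dd\tau\,\dd^3x$. With $\tau'=\eta-\tau$ one has
\[
B_\eta^{-1}x=(z\sinh\tau',\vec x_\perp,z\cosh\tau'),\qquad D_\eta^{-1}\psi(x)=e^{\tau'\alpha_z/2}\Psi_\tau(\vec x).
\]
Eq.~(\ref{src}) thus gives $Z=-i\int_0^\eta\dd\tau\,\langle g'(-\tau'),\Psi_\tau\rangle$, where $g'$ is the function (\ref{g}) for the final meson. Inserting eq.~(\ref{duh}) we arrive at
\begin{equation}\label{Z}
Z=\int\limits_{\substack{\tau,\tau'\ge0\\ \tau+\tau'\le\eta}}\dd\tau\,\dd\tau'\;\big\langle g'(-\tau'),\,e^{iK(\eta-\tau-\tau')}\,g(\tau)\big\rangle .
\end{equation}
Here $\epsilon$ enters only through the factors $e^{-\epsilon z\sinh\tau}$ and $e^{-\epsilon z\sinh\tau'}$, which are at most one. Moreover $e^{iK\tau}$ is unitary and $\|g(\tau)\|\le e^{|\tau|/2}\|r\Gamma\|$. This proves the continuity in the norm (\ref{ass}) and allows us to set $\epsilon=0$. Eqs.~(\ref{split}) and (\ref{Z}) hold for all recoils and for arbitrary initial and final states.

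We now specialize to the elastic S--wave transition. In the norm of $g$ we use $e^{-\tau\alpha_z}=\cosh\tau-\alpha_z\sinh\tau$ and eq.~(\ref{noflux}), and rescale $z$. Since the angular average of $z_+^2$ is $r^2/6$,
\begin{equation}\label{norm}
\|g(\tau)\|^2=\frac{1}{\cosh^2\tau}\int\dd^3x\,z_+^2|\Gamma|^2=\frac{\delta}{\cosh^2\tau},\qquad\delta=\frac16\|r\Gamma\|^2 .
\end{equation}
The vector $g(\tau)$ is continuous in $\tau$ and $e^{iK\tau}$ is strongly continuous. The integrand of eq.~(\ref{Z}) therefore tends to $\delta$ as $\eta\to0$, and $Z=\frac12\delta\eta^2+o(\eta^2)$. In terms of $y$,
\begin{equation}\label{first}
\xi_{\rm BS}(y)-\xi_{\rm QM}(y)=\delta\,(y-1)+o(y-1).
\end{equation}
If one of the two slopes is finite, so is the other, and eq.~(\ref{main}) follows. Note that $\delta>0$ for every bound state, because eq.~(\ref{np}) has no normalizable solution with $\Gamma=0$.

At finite recoil we apply the Schwarz inequality to eq.~(\ref{Z}). The remaining integral is found from its derivative with respect to $\eta$,
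\[
\int_0^\eta\frac{\dd\tau}{\cosh\tau\,\cosh(\eta-\tau)}=\int_0^\eta\frac{\tanh\tau+\tanh(\eta-\tau)}{\sinh\eta}\,\dd\tau=\frac{2\ln\cosh\eta}{\sinh\eta}.
\]
Hence, for all $y\ge1$,
\begin{equation}\label{bound}
|\xi_{\rm BS}(y)-\xi_{\rm QM}(y)|\le\delta\,\sqrt{\frac{2}{1+y}}\int_1^y\frac{2\ln x}{x^2-1}\,\dd x\;\le\;\delta\,\min\Big(y-1,\frac{\pi^2}{4}\Big).
\end{equation}
The error thus never exceeds its first order term. The factor $\delta$ cannot be lowered for any potential, since by eq.~(\ref{first}) the bound is attained as $y\to1$.

For inelastic transitions eq.~(\ref{Z}) is again $O(\eta^2)$. The amplitudes $\tau_{1/2}(1)$ and $\tau_{3/2}(1)$ are the coefficients of $\eta$ and so keep their quark model values. When the spectrum is discrete these satisfy eq.~(\ref{bj}) with $\rho^2_{\rm QM}$, by closure \cite{btbj}. The B--S form factors therefore obey
\begin{equation}\label{bjbs}
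\rho^2_{\rm BS}=\frac14+\sum_n|\tau^{(n)}_{1/2}(1)|^2+2\sum_n|\tau^{(n)}_{3/2}(1)|^2-\delta .
\end{equation}
Since $\delta>0$, they violate the Bjorken sum rule for every such kernel.

A second defect appears at the next order. Suppose that $r^2\Gamma$ and $r^2\nabla\Gamma$ are also square integrable. Then $g(0)$ lies in the domain of $K$, and in norm
\[
g(\tau)=g(0)+\tau\,(iEz-\tfrac12\alpha_z)\,g(0)+o(\tau).
\]
All terms with a single $\alpha_z$ drop out by eq.~(\ref{noflux}), and the integrand of eq.~(\ref{Z}) becomes
\[
\delta+iE(\tau+\tau')\int\dd^3x\,z_+^3|\Gamma|^2+i(\eta-\tau-\tau')\int\dd^3x\,z_+^3\,\Gamma^\dagger H_0\Gamma+o(\eta).
\]
Each of $\tau$, $\tau'$ and $\eta-\tau-\tau'$ integrates to $\eta^3/6$, and the angular average of $z_+^3$ is $r^3/8$. Thus
\begin{equation}\label{imag}
\begin{split}
\xi_{\rm BS}-\xi_{\rm QM}&=\delta\,(y-1)+i\,\frac{\sqrt2}{24}\,C\,(y-1)^{3/2}+o\big((y-1)^{3/2}\big),\\
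C&=\int\dd^3x\;r^3\,\Gamma^\dagger(2E+H_0)\Gamma .
\end{split}
\end{equation}
The constant $C$ is real. When it is not zero, as in the example of section 4, $\xi_{\rm BS}$ is complex and has no finite second derivative at $y=1$. In \cite{muenz}, at finite masses, the imaginary part of the corresponding integral was taken to vanish by hermiticity and time reversal invariance. Eq.~(\ref{imag}) shows that boosted instantaneous vertices do not guarantee this. Keeping only the real part leaves eqs.~(\ref{first})--(\ref{bjbs}) unchanged.

These defects come from the instantaneous kernel. If the interaction travelled along the forward light cone of the heavy quark, $J$ would vanish inside the forward cone of the decay point and $\bar J'$ outside it. No point $x'$ could then lie in the past of a point $x$, and $Z$ would vanish. We do not construct bound states for such a kernel here.

\section{THE SIZE OF THE ERROR}

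As a check we take the toy vertices in eq.~(28) of \cite{wambach}; formula (\ref{Z}) does not require $\Gamma$ to solve the bound state equation. In our normalization, and up to a relative sign which does not affect $\delta$, they are
\[
\Gamma(\vec k)=\frac{2\sqrt m}{\vec k^2+\mu^2}\begin{pmatrix}2m\,\zeta\\ \vec\sigma\cdot\vec k\,\zeta\end{pmatrix}.
\]
For $Y=e^{-\mu r}/4\pi r$ one has $\|rY\|^2=1/(16\pi\mu^3)$ and $\|r\nabla Y\|^2=5/(16\pi\mu)$. Therefore
\begin{equation}
\delta=\frac{1}{24\pi}\,\frac m\mu\left(5+4\,\frac{m^2}{\mu^2}\right),
\end{equation}
which is the value obtained in eq.~(29) of \cite{wambach} from the residue of the additional pole.

For instantaneous one--gluon exchange, $V=-\frac43\alpha_s/r$, the wave function drops out of eq.~(\ref{main}):
\begin{equation}\label{oge}
\delta=\frac{8}{27}\,\alpha_s^2,\qquad\frac{\delta}{\rho^2_{\rm QM}}<\frac{32}{81}\,\alpha_s^2 .
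\end{equation}
This holds for every S--wave bound state and every light mass. For screened potentials with $|V|\le\frac43\alpha_s/r$ the first equality becomes an upper bound. With $\alpha_s=0.3$, eq.~(\ref{bound}) limits the error in $\xi$ to $0.016$ over the range $y\le1.6$ of $B\to D$ decays. The reduction is here accurate because the coupling is weak, and the volume of the meson plays no role.

In general $\delta$ is not even determined by the wave function. Adding a constant $V_0$ to $V_v$ shifts $E$ but changes neither $\phi$ nor $\xi_{\rm QM}$, as expected for a redefinition of the heavy mass. It does change $\delta$, to $\frac16\|r(V+V_0)\phi\|^2$, which is unbounded in $V_0$.

For $m=0$ no choice of potential makes the error arbitrarily small. Let $a(k)$ and $b(k)$ be the radial functions of the upper and lower components of $\Gamma(\vec k)$, normalized like $\varphi$. Eq.~(\ref{np}) gives $\gamma\equiv(a+b)/\sqrt2=(E-k)\varphi$. Writing a dot for $\dd/\dd k$, we have
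\[
6\delta=\int(\dot a^2+\dot b^2+2b^2/k^2)\,\dd k\ge\int\dot\gamma^2\,\dd k .
\]
The function $\gamma$ is continuous and vanishes at $k=0$. If $E>0$ it also vanishes at $k=E$, since $\varphi$ is square integrable. Hardy's inequality then gives $\int\dot\gamma^2\ge\frac14\int\gamma^2/(k-E)^2=\frac14$, so that
\begin{equation}
\delta\ge\frac1{24}\qquad(m=0).
\end{equation}

With confinement the error can be much larger. Take $m=0$ and the equally mixed oscillator $V=A(1+\beta)r^2$, $A>0$. The constant $A$ only sets the size of the meson and cancels in the slopes, so we put $A=1$. As is familiar for harmonic kernels \cite{lucha}, eq.~(\ref{np}) becomes a differential equation in momentum space,
\begin{equation}\label{airy}
-\ddot\varphi+k\varphi=E\varphi,\qquad\varphi(0)=0 .
\end{equation}
Hence $\varphi\propto{\rm Ai}(k-E)$, and $-E$ is a zero of the Airy function. The vertex has $a=\sqrt2(E-k)\varphi$ and $b=0$. One integration by parts gives $\delta=\frac13\int(k-E)^2\dot\varphi^2\dd k$.

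Multiplying eq.~(\ref{airy}) by $p\varphi$, with a polynomial $p(k)$, and by $k^n\dot\varphi$, we obtain
\begin{align*}
\int p\,\dot\varphi^2\,\dd k&=\big\langle\tfrac12\ddot p-(k-E)p\big\rangle,\\
(2n+1)\langle k^n\rangle&=2nE\langle k^{n-1}\rangle+\tfrac12n(n-1)(n-2)\langle k^{n-3}\rangle .
\end{align*}
Thus $\langle k\rangle=\frac23E$, $\langle k^2\rangle=\frac8{15}E^2$ and $\langle k^3\rangle=\frac{16}{35}E^3+\frac37$. Together with eq.~(\ref{slope0}) this yields
\begin{equation}
\rho^2_{\rm QM}=\frac67+\frac{8E^3}{315},\qquad\delta=\frac{4+E^3}{21},\qquad\rho^2_{\rm BS}=\frac23-\frac{E^3}{45}.
\end{equation}
The ground state has $E=2.338$, so that $\rho^2_{\rm QM}=1.18$, $\delta=0.80$ and $\rho^2_{\rm BS}=0.38$. However small the meson is made, the error is two thirds of the quark model slope, and the B--S slope violates Uraltsev's bound. For the first radial excitation $E=4.088$ and $\rho^2_{\rm BS}=-0.85$, so that $|\xi_{\rm BS}|$ exceeds one near zero recoil.

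In this model $\ddot a$ is square integrable, $a(0)=0$, and $a$ decays rapidly with all its derivatives, so the assumptions of eq.~(\ref{imag}) hold. Since $\Gamma$ has no lower components, $C=2E\int\dd^3x\,r^3|\Gamma|^2>0$. The imaginary part is therefore present.

\section{LINEAR CONFINEMENT}

We now consider the vector potential
\begin{equation}\label{cornell}
V=\lambda r-\frac\kappa r+V_0,\qquad\lambda>0,\qquad0\le\kappa<\kappa_c=\frac{2}{\pi/2+2/\pi},
\end{equation}
with fixed parameters. Here $\kappa_c$ is the critical coupling of eq.~(\ref{np}) \cite{eps}, and for $\phi=\Lambda_+\phi$ one has \cite{tix}
\begin{equation}\label{tix}
\kappa_c\langle1/r\rangle\le\langle\omega\rangle .
\end{equation}
The energy $\langle\omega+V\rangle$ thus controls both $\langle\omega\rangle$ and $\langle r\rangle$. By compactness it has a minimum among the states (\ref{swave}), which we call the ground state. We shall prove that \emph{for the ground state $\delta$ is finite for every $m>0$, and}
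\begin{equation}\label{div}
\lim_{m\to0}\delta=\infty .
\end{equation}

We begin with $m>0$. Away from $\vec x=0$, the position space kernels of $\omega$ and $\Lambda_+$ are bounded by constants times $r^{-4}e^{-mr/2}$ and $r^{-3}e^{-mr/2}$. Suppose that $P_n=\langle(1+r)^n\rangle$ is finite, as it is for $n=1$. Let $h=\min(r,R)^{n/2}\min(1,(r-1)_+)$ and test eq.~(\ref{np}) with $h^2\phi$:
\[
{\rm Re}\,\langle h^2\phi,\omega\phi\rangle+{\rm Re}\,\langle\Lambda_+h^2\phi,V\phi\rangle=E\|h\phi\|^2 .
\]
The first term is $\langle h\phi,\omega h\phi\rangle\ge0$ plus $\frac12\langle[h,[h,\omega]]\rangle$. The linear potential gives $\lambda\langle h^2r\rangle$ plus $\lambda\,{\rm Re}\,\langle[\Lambda_+,h^2]\phi,r\phi\rangle$. Each commutator removes one power of the singularity of the kernel and one power of the growth of the weight. By Young's inequality both commutator terms are $O(P_n)$, uniformly in $R$. The rest of the potential also gives $O(P_n)$: it is bounded for $r>\frac12$, while for $r<\frac12$ the function $\Lambda_+h^2\phi$ is bounded because $h=0$ for $r<1$. Letting $R\to\infty$ we find $P_{n+1}<\infty$. All moments are therefore finite, and so is $\delta$.

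Next, the ground state can be taken with $\varphi\ge0$. The expectation values $\langle1/r\rangle$ and $\langle r\rangle$ are positive multiples of
\[
\int\dd^3k\,\dd^3q\,\frac{{\rm Re}\,\phi^\dagger(\vec k)\phi(\vec q)}{|\vec k-\vec q|^2}\qquad{\rm and}\qquad\int\dd^3k\,\dd^3q\,\frac{|\phi(\vec k)-\phi(\vec q)|^2}{|\vec k-\vec q|^4}.
\]
Here ${\rm Re}\,\phi^\dagger(\vec k)\phi(\vec q)$ is $\varphi(k)\varphi(q)$ times a positive multiple of $c_+(k)c_+(q)+c_-(k)c_-(q)\,\hat k\cdot\hat q\ge0$. Replacing $\varphi$ by $|\varphi|$ thus lowers the energy unless $\varphi$ has a fixed sign.

Suppose now that $\delta$ stays bounded along a sequence $m\to0$. Then $\|r^2\phi\|$ is bounded. A fixed trial function bounds $E$ from above, so $\langle\omega\rangle$ is bounded by eq.~(\ref{tix}). A subsequence of the $\phi$ and $E$ therefore converges, the $\phi$ in norm. Eq.~(\ref{np}) passes to the limit when tested with smooth functions of compact support in $\vec k\ne0$. We obtain a normalized massless solution with
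\begin{equation}\label{hyp}
\varphi\ge0,\qquad\int k\varphi^2\dd k<\infty,\qquad\|r^2\phi\|<\infty .
\end{equation}
It remains to show that no such solution exists.

We use Mellin moments, as is customary for the Coulomb part of this operator \cite{eps}. Absorb $V_0$ into $E$, and let ${\cal F}_l$ be the radial Fourier transform with kernel $\sqrt{2/\pi}\,kr\,j_l(kr)$. The massless equation is
\begin{equation}\label{rad}
(E-k)\varphi=\tfrac12\sum_{l=0,1}{\cal F}_lV{\cal F}_l\,\varphi .
\end{equation}
By eq.~(\ref{hyp}), $\phi(\vec k)$ has square integrable second derivatives and is thus H\"older continuous with exponent $\frac12$. Its lower components are odd in $\vec k$, so $\varphi(k)=O(k^{3/2})$ at the origin. The moments $N(s)=\int k^{-s}\varphi\,\dd k$ are therefore finite and positive for $0<s<\frac52$, and analytic in that strip.

For $0<s<2$, and whenever both sides converge absolutely,
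\begin{equation}\label{mel}
\int k^{-s}{\cal F}_lu\,\dd k=d_l(s)\int r^{s-1}u\,\dd r,\qquad d_l(s)=2^{\frac12-s}\,\frac{\Gamma_E(\frac{l+2-s}2)}{\Gamma_E(\frac{l+1+s}2)},
\end{equation}
where $\Gamma_E$ is Euler's function. This follows by writing $k^{-s}$ as a superposition of the functions $k^{l+1}e^{-\nu k^2}$. We apply it first to $u={\cal F}_l\varphi$. Here $r^2u$ is square integrable, and so is $r^{-1/2}u$ by Kato's inequality $1/r\le\frac\pi2k$. The integral over $r$ thus converges for $0<s<\frac52$, and the identity extends to this range by analyticity.

We apply eq.~(\ref{mel}) a second time to $u=V{\cal F}_l\varphi$, with $s=1+\nu$ and $0<\nu<\frac12$. The integral over $r$ is of the type just discussed. The integral over $k$ converges because ${\cal F}_lu/k$ is square integrable near $k=0$ by Hardy's inequality, and ${\cal F}_lu/\sqrt k$ at infinity by Kato's. Multiplying eq.~(\ref{rad}) by $k^{-1-\nu}$ and integrating, we get
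\begin{equation}\label{key}
E=\big(1-\kappa\,U(\nu)\big)\frac{N(\nu)}{N(1+\nu)}+\lambda\,L(\nu)\,\frac{N(2+\nu)}{N(1+\nu)},
\end{equation}
with
\begin{align*}
U(\nu)&=\frac12\sum_l\frac{d_l(1+\nu)}{d_l(\nu)}=\frac12\left[\frac1\nu\tan\frac{\pi\nu}2+\frac{\nu}{1-\nu^2}\cot\frac{\pi\nu}2\right],\\
L(\nu)&=\frac12\sum_l\frac{d_l(1+\nu)}{d_l(2+\nu)}=\frac12\left[\frac{\nu(2+\nu)}{1+\nu}\cot\frac{\pi\nu}2-(1+\nu)\tan\frac{\pi\nu}2\right].
\end{align*}
The product formulas for sine and cosine show that both terms of $U$ increase with $\nu$, and $U(0)=1/\kappa_c$. The function $L$ changes sign, since $L(0)=2/\pi$ and $L(\frac12)=-\frac13$. Finally, $\ln N$ is convex because $\varphi\ge0$, so $N(\nu)/N(1+\nu)$ does not increase.

Choose $0<\nu_1<\nu_2<\frac12$ with $L(\nu_1)>0$, $\kappa U(\nu_1)<1$ and $L(\nu_2)<0$. Eq.~(\ref{key}) then gives
\[
E>\big(1-\kappa U(\nu_1)\big)\frac{N(\nu_1)}{N(1+\nu_1)}\ge\big(1-\kappa U(\nu_2)\big)\frac{N(\nu_2)}{N(1+\nu_2)}>E .
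\]
This contradiction proves eq.~(\ref{div}). The divergence occurs although the mean radius $\langle r\rangle$, being controlled by the energy, stays bounded.

\section{CONCLUSIONS}

For a covariant instantaneous kernel in the heavy mass limit, we have found the exact difference between the B--S transition amplitude and its reduction to $Q\bar q$ states. For the Isgur--Wise function it is governed by the single number $\delta=\frac16\langle r^2V^2\rangle$, which gives the change in the slope and bounds the error at every recoil. For one--gluon exchange $\delta$ is of order $\alpha_s^2$ for any light mass, so that in this case the conclusion of \cite{wambach} is established for all $y$.

A finite meson volume does not by itself make the error small. For a massless quark $\delta$ is never below $1/24$, and it equals $0.80$ in the solvable oscillator model. For the linear plus Coulomb vector potential it grows without bound as $m\to0$.

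A large $\delta$ does not mean that the quark model is the less reliable of the two descriptions. It is the unreduced amplitude that violates the Bjorken sum rule, depends on the additive constant in the potential, and can become complex. The instantaneous formalism therefore cannot be used to justify the quark model for a confined light quark, and its negative--energy terms should not be read as physical corrections. Our results concern this formalism with free light propagators. The size of the higher Fock components in QCD, where the interaction is retarded, is not determined by them.

\end{document}
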